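\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\pol}{\mathsf{pol}}
\newcommand{\on}{\mathsf{on}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{On the Complexity of Structural Subtyping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of structural subtyping constraints over every finite poset of primitive types.

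Let $\CC$ be a finite poset and $\Sigma$ a finite set of type constructors, one of which has at least two arguments. If $\CC$ admits a monotone near-unanimity operation, then satisfiability is decidable in polynomial time. For every other poset, satisfiability is PSPACE-complete over finite types and EXPTIME-complete over recursive types. It follows that typability in the simply typed lambda calculus with subtyping over $\CC$ is either in P or PSPACE-complete. Earlier results covered particular families of posets, such as lattices and crowns.

The dichotomy extends to the $\Sigma$-term-power of an arbitrary finite relational structure, with edge operations in place of near-unanimity operations. The algorithm computes a fixed point on compactly represented relations. The lower bounds turn any failure of congruence modularity into a switch, and use types to describe large networks of switches.

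We also classify, for all finite posets, structural entailment and non-structural satisfiability over recursive types.
\end{abstract}

\section{Introduction}

Type inference with subtyping produces a system of inequalities between type expressions, and the program is typable when the system has a solution \cite{Mitchell,HoangMitchell}. A structural subtype order is generated by a poset $\CC$ of primitive types: comparable types have the same shape and are compared leaf by leaf. Kuncak and Rinard \cite{KR} described this structure as the \emph{$\Sigma$-term-power} of $\CC$. Answering a question of Su et al.\ \cite{Su}, they proved that its first-order theory over finite types is decidable whenever the theory of $\CC$ is. The full theory is non-elementary for every $\CC$. The problems that a type checker solves are satisfiability and entailment, and their cost depends sharply on $\CC$.

The study of this dependence began with Tiuryn \cite{Tiuryn}, who showed that satisfiability over finite types is in P for disjoint unions of lattices and PSPACE-hard for crowns. Benke \cite{Benke93,Benke99} found further tractable families, the Helly and the TC-feasible posets. Frey \cite{Frey} proved that the problem is always in PSPACE. For recursive types, Tiuryn and Wand \cite{TiurynWand} gave an EXPTIME algorithm, and Niehren, Priesnitz and Su \cite{NPS} showed that some posets attain this bound. Henglein and Rehof \cite{HR97,HR98} settled structural entailment over lattices. The \emph{flat} problem, in which no constructors occur, was studied in \cite{PrattTiuryn,KrokhinLarose} and is classified by the theorem of Bulatov and Zhuk \cite{Bulatov,Zhuk}. To our knowledge no classification was known in the presence of constructors.

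This paper gives the classification. For any signature with a constructor of arity at least two, and any variances, it reads as follows. All entries other than P are completeness results.
\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{satisfiability} & \multicolumn{2}{c}{entailment}\\
poset of primitive types & finite & recursive & finite & recursive\\ \hline
discrete & P & P & P & P\\
near-unanimity, not discrete & P & P & coNP & PSPACE\\
every other poset & PSPACE & EXPTIME & PSPACE & EXPTIME
\end{tabular}
\end{center}
The row of a given poset can be found in polynomial time. Because $\mathrm{P}\neq\mathrm{EXPTIME}$, the second column characterizes the tractable posets without any complexity assumption.

Our contributions are the following:
\begin{itemize}
\item as an introductory example, we exhibit a poset whose flat problem is in NL and whose full problem is as hard as possible, so the complexity of the flat problem does not determine that of subtyping (Section~\ref{sec:example});
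\item we give a polynomial-time algorithm for the term-power of every finite structure that has an edge operation (Section~\ref{sec:upper});
\item as the main result, we prove that all remaining finite structures are hard, which yields the dichotomy for satisfiability and typability (Section~\ref{sec:lower});
\item we classify structural entailment (Section~\ref{sec:entail});
\item we classify non-structural satisfiability over recursive types (Section~\ref{sec:nonstruct}).
\end{itemize}

The proofs rely on two results of universal algebra, stated in Section~\ref{sec:algebra}: the theory of compact representations \cite{BIMMVW,IMMVW}, and the theorem that congruence modularity implies the existence of an edge operation \cite{Barto}. The same algebraic boundary appears in the comparison and learning of primitive positive formulas \cite{BCV,ChenValeriote}, and our switch is a simplified form of the pentagon gadgets used there. The encoding of labelled trees by types of one shape follows \cite[Section~7.1]{KR}; see also \cite{NPS}. Lengauer and Wagner \cite{LW} observed for graph problems that flat and hierarchical versions can have unrelated complexities. We do not treat non-structural entailment, which Sato \cite{Sato} recently showed decidable for a single constructor.

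\section{Preliminaries}

This section fixes notation for types and constraints. Hardness is with respect to polynomial-time many-one reductions.

\subsection{Types as Trees}

Let $\Sigma$ be a finite nonempty set of \emph{constructors} of positive arity. A \emph{direction} is a pair $d=(f,i)$, where $i$ is an argument place of $f\in\Sigma$. Each direction has a variance $\pol(d)\in\{1,-1\}$. A \emph{position} is a word $w$ of directions, and its \emph{polarity} $\pol(w)$ is the product of the variances of its letters.

Let $\CC$ be a structure with a finite nonempty carrier $C$ and finitely many relations. A \emph{type} is a finite or infinite tree whose inner nodes are labelled by constructors, respecting arities, and whose leaves are labelled by elements of $C$. We identify a node with the position that leads to it from the root, and write $t[w]$ for the label of the leaf $w$ of $t$. The \emph{shape} of $t$ is obtained by erasing the labels of its leaves.

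A type is \emph{regular} if the positions carrying each label form a regular language. By \emph{recursive types} one may understand either the regular types or all types. Our proofs show that the problems below have the same answers under both readings.

\subsection{Term-Powers and Constraints}

We assume throughout that either all directions have variance $1$, or $\CC$ is a poset $(C,\leq)$. Write $r^1$ for a relation $r$, and $r^{-1}$ for the converse of a binary relation $r$. In the \emph{$\Sigma$-term-power} of $\CC$, the atom $r(t_1,\dots,t_n)$ holds when the $t_i$ have the same shape and
\[
r^{\pol(w)}(t_1[w],\dots,t_n[w])\quad\text{holds in $\CC$ for every leaf $w$.}
\]
For a poset this is the structural subtype order. Equality of types arises in the same way from equality on $C$. The full relation $C^2$ gives the relation $\sim$ of having the same shape.

A \emph{constraint} is a conjunction of atoms $r(\tau_1,\dots,\tau_n)$ and $\tau=\tau'$, with terms built from variables, constructors and elements of $C$. Over a poset an equation abbreviates two inequalities. \emph{Satisfiability} asks whether a constraint has a solution. \emph{Entailment} asks whether all its solutions satisfy a given inequality. Both $\CC$ and $\Sigma$ are fixed.

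A \emph{flat} constraint contains no constructors and is interpreted in $\CC$. We also allow infinite flat constraints. A \emph{pp-formula} is a finite flat constraint with some variables existentially quantified.

\section{Some Properties of Polymorphisms}\label{sec:algebra}

We recall the algebraic results that we need and derive one consequence for the upper bounds and one for the lower bounds.

\subsection{Polymorphisms}

A \emph{polymorphism} of $\CC$ is an operation $g$ on $C$ that preserves all relations of $\CC$ and satisfies $g(c,\dots,c)=c$. The polymorphisms of a poset are thus its monotone idempotent operations. A relation defined by a pp-formula is closed under all polymorphisms.

An operation of arity at least three is a \emph{near-unanimity} operation if it returns $x$ whenever all but at most one of its arguments equal $x$. For $k\geq2$, a \emph{$k$-edge} operation is an operation $e$ of arity $k+1$ such that
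\[
e(y,y,x,\dots,x)=e(y,x,y,x,\dots,x)=x,
\]
and $e(x,\dots,x,y,x,\dots,x)=x$ whenever the single $y$ is in one of the places $4,\dots,k+1$. Adding a dummy first argument turns a near-unanimity operation into an edge operation.

Let $\pi_1,\dots,\pi_4$ be the four-argument projections. A \emph{Day sequence} is a sequence $\pi_1=m_0,m_1,\dots,m_n=\pi_4$ of polymorphisms such that $m_i(x,y,y,x)=x$ for all $i$, and any two consecutive members agree either on all tuples $(x,x,u,u)$ or on all tuples $(x,y,y,u)$. A Day sequence exists exactly when the algebra of polymorphisms generates a congruence modular variety \cite{Day}.

\begin{theorem}\label{thm:algebra}
\leavevmode
\begin{enumerate}
\item \textup{(Barto \cite{Barto}, with \cite{BIMMVW}.)} A finite structure with finitely many relations that has a Day sequence has an edge polymorphism.
\item \textup{(Larose and Z\'adori \cite{LaroseZadori}; Mar\'oti and Z\'adori \cite{MarotiZadori}.)} A finite poset that has a Day sequence has a near-unanimity polymorphism. Whether a finite poset has one is decidable in polynomial time.
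\end{enumerate}
\end{theorem}

\subsection{Compact Representations}

Fix a $k$-edge polymorphism $e$ of $\CC$, and call a relation \emph{closed} if $e$ preserves it. The papers \cite{BIMMVW,IMMVW} associate with $e$ a set $M\subseteq C^2$ of \emph{minority pairs}. The \emph{profile} of a set $G\subseteq C^n$ consists of
\begin{itemize}
\item the projections of $G$ onto all sets of fewer than $k$ coordinates, and
\item the triples $(i,a,b)$ with $(a,b)\in M$ for which $G$ contains two tuples that agree before coordinate $i$ and have the values $a$ and $b$ at coordinate $i$.
\end{itemize}
The size of a profile is polynomial in $n$. A \emph{representation} of a closed relation $R$ is a subset of $R$ with the same profile. By keeping only witnesses for the items of the profile, we can thin a representation in polynomial time to a \emph{compact} one, which has polynomial size.

\begin{theorem}[\cite{BIMMVW,IMMVW}]\label{thm:compact}
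Every representation of a closed relation $R$ generates $R$ under $e$. Given a compact representation of $R$, coordinates $i_1,\dots,i_j$, and an explicitly listed closed relation $S\subseteq C^j$, one can compute in polynomial time a compact representation of $\{t\in R : (t_{i_1},\dots,t_{i_j})\in S\}$.
\end{theorem}

\begin{lemma}\label{lem:pp}
\leavevmode
\begin{enumerate}
\item Strictly decreasing chains of closed subsets of $C^n$ have length polynomial in $n$.
\item Suppose that a pp-formula uses, besides the relations of $\CC$, closed relations given by compact representations. A compact representation of the relation that it defines is computable in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The profile is monotone under inclusion. If closed relations $R'\subseteq R$ have the same profile, then $R'$ is a representation of $R$, so $R'=R$.

(2) We may assume that the given relations are nonempty. If $G,G'$ represent $R,R'$, then $G\times G'$ represents $R\times R'$. Indeed, projections of a product are products of projections, and a pair of witnesses in one factor can be completed by a common tuple of the other. Restricting a representation to an initial segment of the coordinates gives a representation of that projection.

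List the $n$ variables of the formula with the free ones first. Let $R_1,\dots,R_q$ be the occurrences of the additional relations. Build a compact representation of $C^n\times R_1\times\dots\times R_q$, thinning after each factor. Using Theorem~\ref{thm:compact}, equate each coordinate of each $R_i$ with the variable in that place, and impose the other atoms one at a time. Finally restrict to the free variables and thin.
\end{proof}

\subsection{Switches}

\begin{definition}[Switch]
A \emph{switch} of $\CC$ consists of a pp-formula $S(\bar u,\bar y,\bar z)$ in three $m$-tuples of variables, tuples $\on,\off\in C^m$, a set $D\subseteq C^m$, and tuples $\lft,\rgt\in D$, such that
\begin{enumerate}
\item $S(\off,\bar y,\bar z)$ defines $D\times D$;
\item $S(\on,\bar y,\bar z)$ defines an equivalence relation on $D$ in which $\lft$ and $\rgt$ are inequivalent.
\end{enumerate}
\end{definition}

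Nothing is required of $S$ at other values of $\bar u$. Our constraints will determine the value of $\bar u$ exactly, so this weak notion is enough.

\begin{lemma}\label{lem:switch}
A structure that has no Day sequence has a switch.
\end{lemma}
\begin{proof}
Regard four-argument operations as tuples of length $m=|C|^4$. The set $F$ of polymorphisms among them is pp-definable, because preservation and idempotence are finite conjunctions of atoms. Define equivalence relations $\alpha,\beta,\gamma$ on $F$ by agreement on all tuples of the form
\[
\alpha:\ (x,y,y,x),\qquad \beta:\ (x,x,u,u),\qquad \gamma:\ (x,y,y,u).
\]
They are pp-definable, and $\gamma\subseteq\alpha$. Let $\delta$ be the equivalence generated by $(\alpha\cap\beta)\cup\gamma$. It is a finite composition of $\alpha\cap\beta$ and $\gamma$, so it is pp-definable too. A chain witnessing $\pi_1\mathrel\delta\pi_4$ would stay in the $\alpha$-class of $\pi_1$ and would be a Day sequence. Hence $(\pi_1,\pi_4)\notin\delta$.

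For $b,c,c'\in F$ let $E(b,c,c')$ be the pp-formula
\[
\exists g,g'\in F.\ \ g\mathrel\alpha b\ \land\ g'\mathrel\alpha b\ \land\ g\mathrel\beta c\ \land\ g'\mathrel\beta c'\ \land\ g\mathrel\delta g'.
\]
For fixed $b$ this relation is symmetric in $c,c'$. It is also transitive: if $g,g'$ witness $E(b,c,c')$ and $h,h'$ witness $E(b,c',c'')$, then $(g',h)\in\alpha\cap\beta\subseteq\delta$.

Put $\on=\pi_1$, $\off=\pi_2$, $\lft=\pi_1$ and $\rgt=\pi_4$. Then $E(\off,\lft,\rgt)$ holds with witnesses $\pi_2,\pi_3$. The witnesses $\pi_1,\pi_1$ give $E(\on,\lft,\lft)$, and $\pi_4,\pi_4$ give $E(\on,\rgt,\rgt)$. Witnesses $g,g'$ for $E(\on,\lft,\rgt)$ would satisfy
\[
\pi_1\mathrel{(\alpha\cap\beta)}g\mathrel\delta g'\mathrel{(\alpha\cap\beta)}\pi_4,
\]
so that formula is false. Now take
\[
D=\{c : E(\off,\lft,c)\land E(\on,c,c)\},\qquad S(b,c,c')\ \equiv\ c\in D\land c'\in D\land E(b,c,c').
\]
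Symmetry and transitivity give $\lft,\rgt\in D$ and both conditions of the definition.
\end{proof}

\section{An Example with Eight Constants}\label{sec:example}

Before the general construction we look at a poset in which the switch is easy to see. Let $\mathcal T$ be the poset of Tardos \cite{Tardos}, with five levels
\[
\{0\}\ <\ \{a,a'\}\ <\ \{b,b'\}\ <\ \{c,c'\}\ <\ \{1\}.
\]
Elements of the same level are incomparable. The set $D=\{b,b'\}$ is defined by $a,a'\leq y\leq c,c'$. Let
\[
S(u,y,z)\ \equiv\ y\in D\ \land\ z\in D\ \land\ \exists v.\ (y\leq v\land z\leq v\land v\leq c\land v\leq u).
\]
For $u=c$ we can always take $v=c$. For $u=c'$ the element $v$ must lie in $D$, which forces $y=z$. So $S$ is a switch with $\off=c$, $\on=c'$, $\lft=b$ and $\rgt=b'$. By Proposition~\ref{prop:hard} below, satisfiability over $\mathcal T$ is PSPACE-hard for finite types and EXPTIME-hard for recursive types.

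The flat problem is nevertheless easy. Treat the constants as vertices of the graph of inequalities, and reject if a path yields a false inequality between constants. Call a vertex
\begin{itemize}
\item \emph{low} if the constants that reach it lie in $\{0,a\}$ or in $\{0,a'\}$;
\item \emph{high} if it is not low and the constants that it reaches lie in $\{c,1\}$ or in $\{c',1\}$;
\item \emph{middle} otherwise.
\end{itemize}
Assign to a low vertex the join of the constants that reach it, and to a high vertex the meet of the constants that it reaches. Every solution maps the middle vertices into $D$. Any such choice satisfies all inequalities except possibly those between two middle vertices, and these amount to equalities. So the constraint is satisfiable exactly when no undirected path of middle vertices joins $b$ to $b'$. This test is in NL, since NL is closed under complement.

The flat problems of $\mathcal T$ and of the two-element chain both contain directed non-reachability, so both are NL-complete. With constructors the chain remains tractable and $\mathcal T$ does not.

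\section{Deciding Satisfiability}\label{sec:upper}

We first determine the shapes of the variables, as in \cite{Tiuryn,TiurynWand,Frey}. What remains is a flat constraint arranged along a forest, which we solve by a fixed point computation.

\subsection{Shapes}

By naming subterms we may assume that every atom of the constraint $\Phi$ has one of the forms $r(x_1,\dots,x_n)$, $x=c$ and $x=f(y_1,\dots,y_n)$. Equalities between variables count as relation atoms. Let $\approx$ be the least equivalence on variables such that
\begin{enumerate}
\item the variables of each relation atom are equivalent;
\item if $x\approx x'$ and $\Phi$ contains $x=f(\bar y)$ and $x'=f(\bar y')$, then $y_i\approx y'_i$ for all $i$.
\end{enumerate}
It is computable in polynomial time, and equivalent variables have the same shape in every solution. Write $[x]$ for the class of $x$.

A class is \emph{composite} if it contains the left side of a constructor equation, \emph{ground} if it contains the left side of an atom $x=c$, and \emph{free} if it is neither. We reject $\Phi$ if a class is both composite and ground, or is composite for two different constructors. The \emph{class graph} has an edge $[x]\xrightarrow{(f,i)}[y_i]$ for each atom $x=f(\bar y)$ and each $i$. Over finite types we also reject if this graph has a cycle.

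The ground classes are \emph{terminal}. Over finite types the free classes are terminal as well. A \emph{site} is a pair $(s,w)$ such that $w$ labels a path from the class $s$ to a terminal class.

\begin{definition}[Unfolding]
The flat constraint $U(\Phi)$ has an unknown $(x,w)$ whenever $([x],w)$ is a site. Its atoms are the following, for all $w$ for which the unknowns exist:
\[
\begin{array}{ll}
r^{\pol(w)}((x_1,w),\dots,(x_n,w)) & \text{for each atom } r(x_1,\dots,x_n),\\
(x,\varepsilon)=c & \text{for each atom } x=c,\\
(x,(f,i)w)=(y_i,w) & \text{for each atom } x=f(\bar y) \text{ and each } i.
\end{array}
\]
\end{definition}

\begin{lemma}\label{lem:unfold}
$\Phi$ is satisfiable if and only if $U(\Phi)$ is.
\end{lemma}
\begin{proof}
Let $g$ solve $U(\Phi)$. To obtain the value of $x$, unfold the class graph from $[x]$ and label the leaf $w$ by $g(x,w)$. At free classes that are not terminal, attach a fixed regular tree without leaves. These types satisfy every atom. They are finite when the graph is acyclic and all free classes are terminal.

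Conversely, take a solution of $\Phi$. If $w$ leads from $[x]$ to $s$, then $w$ is a position of $x$, and the subtree there has the shape of the variables in $s$. If $s$ is ground, put $g(x,w)=x[w]$. Suppose $s$ is free and terminal. If $\CC$ is a poset, let $g(x,w)$ be a fixed element of $C$. Otherwise all polarities are positive; choose a leaf $\ell_s$ of the finite shape of $s$ and put $g(x,w)=x[w\ell_s]$. Each atom of $U(\Phi)$ involves paths to only one terminal class, so $g$ is a solution.
\end{proof}

\subsection{The Fixed Point}

The sites form a forest. Its roots are the sites $(s,\varepsilon)$, and the children of $(s,w)$ are the sites $(t,dw)$ for the edges $t\xrightarrow{d}s$. An atom of $U(\Phi)$ involves either one site, or a site and its parent. The part of $U(\Phi)$ at and below $(s,w)$ depends only on $s$ and $\pol(w)$.

Let $t\xrightarrow{d}s$ with $d=(f,i)$. An assignment $b\in C^t$ \emph{follows} $a\in C^s$ along $d$ if $b(x)=a(y_i)$ for every atom $x=f(\bar y)$ with $x\in t$. Let $R_{s,v}\subseteq C^s$, for classes $s$ and polarities $v$, be the greatest family such that every $a\in R_{s,v}$ has these properties:
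\begin{enumerate}
\item[R1)] $a$ satisfies $r^v(\bar x)$ for each relation atom $r(\bar x)$ over $s$, and each atom $x=c$ with $x\in s$;
\item[R2)] for each edge $t\xrightarrow{d}s$, some $b\in R_{t,\,v\cdot\pol(d)}$ follows $a$ along $d$.
\end{enumerate}
When all variances are $1$ we use only $v=1$.

\begin{lemma}\label{lem:gfp}
An assignment $a$ at the site $(s,w)$ extends to a solution of the part of $U(\Phi)$ at and below that site if and only if $a\in R_{s,\pol(w)}$. Hence $\Phi$ is satisfiable if and only if $R_{s,1}\neq\emptyset$ for every terminal class $s$. In that case $\Phi$ has a regular solution.
\end{lemma}
\begin{proof}
The extendable assignments satisfy R1 and R2, so they belong to the greatest such family. Conversely, fix one witness $b$ for each instance of R2. Starting from $a$, these choices assign values to all descendants and satisfy all atoms. The criterion for $\Phi$ now follows from Lemma~\ref{lem:unfold}.

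Within each tree of the forest, the assignment chosen at $(t,w)$ is computed by a finite automaton that reads $w$ from right to left. Regular languages are closed under reversal, so the types built in Lemma~\ref{lem:unfold} are regular. This remains true if we use other witnesses at finitely many sites.
\end{proof}

\begin{proposition}[Upper Bounds]\label{prop:upper}
Satisfiability is in PSPACE over finite types and in EXPTIME over recursive types. If $\CC$ has an edge polymorphism, it is in P in both cases.
\end{proposition}
\begin{proof}
If the class graph is acyclic, R1 and R2 test membership in $R_{s,v}$ in alternating polynomial time, hence in polynomial space \cite{CKS}. In general, start with the family $(C^s)$ and repeatedly keep the assignments that satisfy R1 and R2 with respect to the current family. With explicit sets this takes exponential time.

Suppose $\CC$ has an edge polymorphism. Each round defines the new relations from the previous ones by pp-formulas of polynomial size. So all the relations are closed, and Lemma~\ref{lem:pp}(2) performs a round on compact representations in polynomial time. By Lemma~\ref{lem:pp}(1) the family stabilizes after polynomially many rounds, which we detect by comparing profiles.
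\end{proof}

\section{The Dichotomy}\label{sec:lower}

From now on $\Sigma$ contains a constructor $f$ of arity at least two. We show that constraints can describe flat instances repeated along a tree. We then use a switch to simulate alternating machines by such instances.

\subsection{Tree Systems}

\begin{definition}[Tree System]
A \emph{tree system} $\Theta$ of branching $q\geq2$ consists of
\begin{itemize}
\item a finite set $V$ of variables;
\item a set of \emph{local atoms} $r(\bar x)$ and $x=y$ over $V$;
\item a set of \emph{inherited} variables $x\in V$, each with an \emph{initial value} $\iota(x)\in C$ and \emph{sources} $\sigma_1x,\dots,\sigma_qx\in V$.
\end{itemize}
Let $N\leq\infty$. A \emph{node} is a word $w\in\{1,\dots,q\}^*$ with $|w|\leq N$. The flat constraint $U_N(\Theta)$ has an unknown $(x,w)$ for each variable and node. It contains a copy of the local atoms at each node and, for inherited $x$, the atoms
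\[
(x,\varepsilon)=\iota(x),\qquad (x,iw)=(\sigma_ix,w).
\]
We call $\Theta$ \emph{relaxable} if $U_\infty(\Theta)$ is satisfiable once the atoms $(x,\varepsilon)=\iota(x)$ are removed.
\end{definition}

To express tree systems we need covariant tuples. If $\CC$ is a poset, fix a \emph{padding} element $c_*\in C$. For $i=1,2$ let $P_i(z)=z$ if $(f,i)$ has variance $1$, and otherwise let $P_i(z)=f(c_*,\dots,z,\dots,c_*)$ with $z$ in place $i$. Put
\[
\tup{z,z'}=f(P_1(z),P_2(z'),c_*,\dots,c_*).
\]
If $\CC$ is not a poset, put $\tup{z,z'}=f(z,z',\dots,z')$. In both cases let $\tup{z_1,\dots,z_n}=\tup{\tup{z_1,\dots,z_{n-1}},z_n}$. This term has size $O(n)$, and every occurrence of each $z_i$ has positive polarity.

The constraint $\Phi_\infty(\Theta)$ consists of the local atoms and, for inherited $x$, the equations
\[
x=\tup{\sigma_1x,\dots,\sigma_qx,\iota(x)}.
\]
For finite $N$, the constraint $\Phi_N(\Theta)$ has variables $x^0,\dots,x^N$ for each $x\in V$. It consists of the local atoms on each level and, for inherited $x$ and $j<N$, the equations
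\[
x^0=\iota(x),\qquad x^{j+1}=\tup{(\sigma_1x)^j,\dots,(\sigma_qx)^j}.
\]

\begin{lemma}\label{lem:encode}
Let $\Theta$ be relaxable. Then $\Phi_\infty(\Theta)$ is satisfiable over recursive types if and only if $U_\infty(\Theta)$ is satisfiable. For finite $N$, $\Phi_N(\Theta)$ is satisfiable over finite types if and only if $U_N(\Theta)$ is satisfiable.
\end{lemma}
\begin{proof}
For a function $h$ from nodes to $C$ let $h_i(w)=h(iw)$. Define a type $T(h)$ by the guarded equation
\[
T(h)=\tup{T(h_1),\dots,T(h_q),h(\varepsilon)}.
\]
All types $T(h)$ have the same shape. Each leaf is either a padding leaf, labelled $c_*$ for every $h$, or a positive leaf labelled $h(w)$, where $w$ depends only on the leaf. If $g$ solves $U_\infty(\Theta)$, then $x\mapsto T(g(x,\cdot))$ solves $\Phi_\infty(\Theta)$. The local atoms hold at padding leaves by reflexivity. By Lemma~\ref{lem:gfp} there is then also a regular solution.

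Conversely, take a solution of $\Phi_\infty(\Theta)$. Let $p_i$ be the position of one occurrence of $z_i$ in $\tup{z_1,\dots,z_{q+1}}$. For $w=i_1\cdots i_j$ let $\widehat w=p_{i_1}\cdots p_{i_j}p_{q+1}$, a position of positive polarity. Put $g(x,w)=x[\widehat w]$ if $\widehat w$ is a leaf of $x$, and leave $g(x,w)$ undefined otherwise.

In each atom of $U_\infty(\Theta)$, either no unknown is defined, or all are defined and the atom holds. The second alternative applies to every atom $(x,\varepsilon)=\iota(x)$. We can therefore complete $g$ to a solution by taking the missing values from a solution of the relaxed constraint.

The finite case is the same, with $T_0(h)=h(\varepsilon)$ and $T_{j+1}(h)=\tup{T_j(h_1),\dots,T_j(h_q)}$. In the converse direction we read $g(x,w)$ from $x^{j}$ at the position $p_{i_1}\cdots p_{i_j}$, where the $p_i$ now refer to $\tup{z_1,\dots,z_q}$.
\end{proof}

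\subsection{Networks of Switches}

\begin{proposition}[Lower Bounds]\label{prop:hard}
If $\CC$ has a switch, then satisfiability is PSPACE-hard over finite types and EXPTIME-hard over recursive types.
\end{proposition}
\begin{proof}
Consider an alternating Turing machine and an input on which it uses $n$ tape cells. No configuration has rank at most $-1$. For $j\geq0$, a configuration has \emph{rank at most $j$} if it is existential and some successor has rank at most $j-1$, or it is universal and all successors do. Accepting configurations are universal and have no successors. The machine accepts when the initial configuration has finite rank.

\emph{Facts and moves.} A \emph{fact} is a statement ``the state is $p$ and the head is at cell $h$'' or ``cell $h$ contains $s$''. A \emph{situation} is a triple $(p,h,s)$; it determines one fact of each kind. A \emph{move} is a situation together with a transition applicable to it that keeps the head on the tape. Number the moves $1,\dots,q$. We may assume $q\geq2$.

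Let a move act on every configuration, whether or not its situation holds there: it overwrites its cell $h$ and sets the new state and head position. Thus for each fact, a given move always makes it true, always makes it false, or always leaves it unchanged. Let $\kappa(\varepsilon)$ be the initial configuration, and let $\kappa(iw)$ be the result of move $i$ on $\kappa(w)$.

\emph{The tree system.} Let $S$ be the switch, with tuples of length $m$. The inherited variables of $\Theta$ are the following.
\begin{enumerate}
\item For each $c\in C$, a variable $K_c$ with initial value $c$ and all sources equal to $K_c$.
\item For each fact $\varphi$, an $m$-tuple $B_\varphi$. Its initial value is $\on$ if $\varphi$ holds in $\kappa(\varepsilon)$, and $\off$ otherwise. Its $i$-th source is $B_\varphi$ if move $i$ leaves $\varphi$ unchanged. If move $i$ makes $\varphi$ true or false, the source is the tuple of variables $K_c$ that spells $\on$ or $\off$, respectively.
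\item Two $m$-tuples $L$ and $R$, with initial values $\lft$ and $\rgt$. Their sources are given below.
\end{enumerate}
In every solution of $U_N(\Theta)$ we have $(K_c,w)=c$, and $(B_\varphi,w)$ is $\on$ or $\off$ according to the truth of $\varphi$ in $\kappa(w)$.

We join $L$ to $R$ by parallel \emph{routes}. A route is a path whose inner vertices are fresh $m$-tuples of variables. We call these tuples, together with $L$ and $R$, \emph{junctions}. Each step of a route is a \emph{test} of a fact or a \emph{link} for a move.
\begin{itemize}
\item A universal situation has one route. It consists of tests of the two facts of the situation, followed by one link for each move of the situation.
\item An existential situation has one route for each of its moves. It consists of the two tests, followed by a link for that move.
\end{itemize}
A test of $\varphi$ between junctions $J$ and $J'$ contributes the local atoms of $S(B_\varphi,J,J')$, with fresh variables for its quantified variables and $K_c$ for each constant $c$. Each move $i$ has exactly one link. If that link joins $J$ to $J'$, we set $\sigma_iL=J$ and $\sigma_iR=J'$. The system $\Theta$ is computable in polynomial time.

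\emph{Satisfiability is disconnection.} Form a graph $G_N$ on the pairs $(J,w)$, where $J$ is a junction and $w$ a node, identifying $(L,iw)$ with $(\sigma_iL,w)$ and $(R,iw)$ with $(\sigma_iR,w)$. Join $(J,w)$ to $(J',w)$ if $J$ and $J'$ are the ends of a test whose fact holds in $\kappa(w)$.

In a solution of $U_N(\Theta)$, adjacent vertices have values that are equivalent under $S(\on,\cdot,\cdot)$. So there is no solution if $(L,\varepsilon)$ is connected to $(R,\varepsilon)$. If they are not connected, assign $\lft$ to the component of $(L,\varepsilon)$ and $\rgt$ to all other vertices. Every test is then satisfied, and we can choose values for its fresh variables. Assigning $\lft$ to all vertices shows in the same way that $\Theta$ is relaxable.

\emph{Connection is acceptance.} Let $G_w^j$ be the part of the graph contributed by the nodes $uw$ with $|u|\leq j$. We claim that $(L,w)$ and $(R,w)$ are connected in $G_w^j$ exactly when $\kappa(w)$ has rank at most $j$.

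The graph $G_w^j$ is a parallel composition of routes. Each route is a series composition of two tests and of the graphs $G_{iw}^{j-1}$ for its links; for $j=0$ the links are gaps. These pieces meet only at their ends. So the ends of $G_w^j$ are connected exactly when some route has both of its facts true and all of its links connected. The two facts are true exactly for the situation of $\kappa(w)$. For the moves $i$ of that situation, the $\kappa(iw)$ are the successors of $\kappa(w)$. The claim follows by induction on $j$.

Every path in $G_\infty$ lies in some $G_\varepsilon^j$. Hence $U_\infty(\Theta)$ is unsatisfiable exactly when the machine accepts. The same holds for $U_N(\Theta)$ if $N$ bounds the running time. Alternating polynomial space is EXPTIME and alternating polynomial time is PSPACE \cite{CKS}. Both classes are closed under complement, so Lemma~\ref{lem:encode} completes the proof.
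\end{proof}

\subsection{The Classification}

We can now state the main results.

\begin{theorem}[Term-Power Dichotomy]\label{thm:power}
Let $\CC$ be a finite structure with finitely many relations. Let $\Sigma$ be covariant and contain a constructor of arity at least two. If $\CC$ has an edge polymorphism, satisfiability in the $\Sigma$-term-power of $\CC$ is in P, over finite and over recursive types. Otherwise it is PSPACE-complete over finite types and EXPTIME-complete over recursive types.
\end{theorem}
\begin{proof}
The upper bounds are Proposition~\ref{prop:upper}. If $\CC$ has no edge polymorphism, it has no Day sequence by Theorem~\ref{thm:algebra}(1). It then has a switch by Lemma~\ref{lem:switch}, and Proposition~\ref{prop:hard} applies.
\end{proof}

\begin{theorem}[Structural Subtyping Dichotomy]\label{thm:poset}
Let $\CC$ be a finite poset. Let $\Sigma$ have arbitrary variances and contain a constructor of arity at least two. If $\CC$ has a near-unanimity polymorphism, satisfiability of structural subtyping constraints is in P, over finite and over recursive types. Otherwise it is PSPACE-complete over finite types and EXPTIME-complete over recursive types. Which case holds is decidable in time polynomial in the size of $\CC$.
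\end{theorem}
\begin{proof}
A near-unanimity polymorphism gives an edge polymorphism. The rest is as in Theorem~\ref{thm:power}, using Theorem~\ref{thm:algebra}(2).
\end{proof}

Hoang and Mitchell \cite{HoangMitchell} proved that, for each poset, typability in the simply typed lambda calculus with subtyping is polynomial-time equivalent to satisfiability over finite types with the function type constructor. This gives the following.

\begin{corollary}[Typability]
Typability with subtyping over a finite poset $\CC$ is in P if $\CC$ has a near-unanimity polymorphism, and is PSPACE-complete otherwise.
\end{corollary}

\begin{remark}
If all constructors are unary, each class occurs in at most one site, so $U(\Phi)$ has polynomial size. Satisfiability over a poset is then equivalent to the flat problem, which is in P or NP-complete \cite{Bulatov,Zhuk}. All finite signatures are therefore accounted for.
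\end{remark}

\section{Entailment}\label{sec:entail}

In this section $\CC$ is a poset. By naming terms we may assume that the goal is an inequality $x\leq y$ between variables.

\subsection{Upper Bounds}

Suppose that $\CC$ is not discrete, and fix $\lo<\hi$ in $C$. We first test whether $\Phi$ is satisfiable. If it is not, the entailment holds, so assume that it is.

Unfold the class graph from $[x]$ and from $[y]$, writing a blank leaf for each ground class and a distinct shape variable for each free class. The two regular trees can be compared in polynomial time. Every choice of shapes for the free classes occurs in some solution: take any solution and replace the subtrees at the free classes by the chosen shapes, with all leaves labelled $\lo$. So if the two trees differ, some solution gives $x$ and $y$ different shapes, and the entailment fails.

If the trees are equal, $\Phi$ entails $x\sim y$. We add this atom, which changes neither the solutions nor the polymorphisms, and recompute the classes. We also declare all free classes terminal. Because the relations are reflexive, Lemmas~\ref{lem:unfold} and~\ref{lem:gfp} hold with the same proofs.

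\begin{lemma}\label{lem:counter}
The entailment fails if and only if there are a site $([x],w)$ and a solution of $U(\Phi)$ that violates $(x,w)\leq^{\pol(w)}(y,w)$.
\end{lemma}
\begin{proof}
Such a solution gives a counterexample by the construction in Lemma~\ref{lem:unfold}.

Conversely, a counterexample violates the goal at a leaf $w\ell$, where $w$ leads from $[x]$ to a terminal class $s$ and $\ell$ is a leaf of the shape of $s$. If $s$ is ground, then $\ell$ is empty and Lemma~\ref{lem:unfold} gives the required solution.

Let $s$ be free. The part of $U(\Phi)$ on the tree rooted at $(s,\varepsilon)$ contains no constants. The labels at the positions $w'\ell$ satisfy this part and violate the goal at $w$, either in $\CC$ or in its dual, according to $\pol(\ell)$. Write the violated inequality as $u\leq u'$. It cannot belong to the reflexive transitive closure of the inequalities and equalities of this part. Assign $\hi$ to the unknowns above $u$ in that closure and $\lo$ to the others. Together with any solution on the other trees, this is the required solution.
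\end{proof}

Let $Q(s,w)$ be the set of assignments at the site $(s,w)$ that extend to solutions of $U(\Phi)$. Then $Q(s,\varepsilon)=R_{s,1}$, and for an edge $t\xrightarrow{d}s$,
\begin{equation}\label{eq:Q}
Q(t,dw)=\{\,b\in R_{t,\pol(dw)} : b\text{ follows some }a\in Q(s,w)\text{ along }d\,\}.
\end{equation}
The inclusion from left to right is clear. For the other, take a solution extending $a$ and replace its part at and below $(t,dw)$ by an extension of $b$. The last sentence of the proof of Lemma~\ref{lem:gfp} shows that a counterexample can be chosen regular.

\begin{proposition}\label{prop:entup}
Entailment is in PSPACE over finite types and in EXPTIME over recursive types. If $\CC$ has a near-unanimity polymorphism, it is in coNP and PSPACE, respectively. If $\CC$ is discrete, it is in P.
\end{proposition}
\begin{proof}
For a discrete poset all atoms are equations. Entailment then amounts to solving $\Phi$ by unification, with or without the occurs check, and comparing the resulting trees for $x$ and $y$.

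Otherwise we look for a counterexample by walking down the forest of sites. By \eqref{eq:Q} it suffices to store the current class, polarity and assignment, and to test membership in $R_{s,v}$ at each step. Over finite types this takes polynomial space. Over recursive types it is reachability in a graph computable in exponential time.

With a near-unanimity polymorphism we store a compact representation of $Q(s,w)$ instead of one assignment. By Lemma~\ref{lem:pp}, each step \eqref{eq:Q} takes polynomial time, and so does the final projection onto $x$ and $y$. Over finite types the walk is no longer than the number of classes, so non-entailment is in NP. Over recursive types it is in nondeterministic polynomial space, which equals PSPACE.
\end{proof}

\subsection{Lower Bounds}

\begin{theorem}[Entailment]
Let $\CC$ be a finite poset and let $\Sigma$ contain a constructor of arity at least two. Structural entailment over finite and recursive types is, respectively,
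\begin{enumerate}
\item in P in both cases, if $\CC$ is discrete;
\item coNP-complete and PSPACE-complete, if $\CC$ is not discrete and has a near-unanimity polymorphism;
\item PSPACE-complete and EXPTIME-complete otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds are Proposition~\ref{prop:entup}. Hardness in case 3 follows from Theorem~\ref{thm:poset}, since $\Phi$ entails $c\leq f(c,\dots,c)$ exactly when it is unsatisfiable.

For case 2 we adapt the lattice reductions of \cite{HR97,HR98}. Let $\lo<\hi$, and take a nondeterministic automaton over $\{1,2\}$. Form a tree system $\Theta$ with $q=2$ as follows. The variables $K_\lo$ and $K_\hi$ are as in Proposition~\ref{prop:hard}. For each state $p$ there is an inherited variable $X_p$ with sources $Y_{p,1},Y_{p,2}$. Its initial value is $\hi$ if $p$ is initial and $\lo$ otherwise. There is one further variable $Z$. The local atoms are
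\[
K_\lo\leq z\ \text{ for every variable } z,\qquad
X_p\leq Y_{p',i}\ \text{ for each transition } p\xrightarrow{i}p',\qquad
X_p\leq Z\ \text{ for final } p.
\]

In a solution of $\Phi_\infty(\Theta)$, the values of $K_\lo$ and $K_\hi$ are the types $T(h)$ for the two constant functions, and all variables have their shape. These two types agree at padding leaves, so $K_\hi\leq Z$ holds at those leaves. The other leaves correspond to the nodes $w$.

By induction, $(X_p,w)\geq\hi$ whenever the automaton can reach $p$ on the reversal of $w$. Assigning $\hi$ only where it is forced in this way, and $\lo$ elsewhere, gives a solution. Hence $\Phi_\infty(\Theta)$ entails $K_\hi\leq Z$ exactly when the automaton accepts all words, which is PSPACE-hard to decide. Likewise $\Phi_N(\Theta)$ entails $K_\hi^N\leq Z^N$ exactly when the automaton accepts all words of length $N$. That question is coNP-hard, by reduction from validity of formulas in disjunctive normal form.
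\end{proof}

\section{A Connection with Non-Structural Subtyping}\label{sec:nonstruct}

Non-structural subtyping adds a least and a greatest type that are comparable with types of every shape. We show that over recursive types its satisfiability problem obeys a similar dichotomy. The passage through full trees follows the idea of uniform subtyping in \cite{NPS}.

Let $B$ be a finite poset, and let $\widehat B$ be $B$ with new least and greatest elements $\bot$ and $\top$. Types now have leaves in $\widehat B$. Let $H=\widehat B\cup\Sigma$, where each constructor lies between $\bot$ and $\top$ and is incomparable with all other elements. In the \emph{non-structural order}, $t\leq t'$ holds if at every common position $w$ the labels are related by $\leq^{\pol(w)}$ in $H$.

\begin{lemma}\label{lem:H}
If $\widehat B$ has a near-unanimity polymorphism, so does $H$.
\end{lemma}
\begin{proof}
Let $A=\Sigma\cup\{\bullet\}$. Define a monotone map from $\widehat B\times2^A$ to $H$ that sends $(u,X)$ to $\bot$ if $X=\emptyset$, to $u$ if $X=\{\bullet\}$, to $f$ if $X=\{f\}$, and to $\top$ if $|X|\geq2$. It has the monotone right inverse
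\[
\bot\mapsto(\bot,\emptyset),\qquad b\mapsto(b,\{\bullet\}),\qquad f\mapsto(\bot,\{f\}),\qquad\top\mapsto(\top,A).
\]
The lattice $2^A$ has near-unanimity polymorphisms of every arity at least three. Such operations pass to products and retracts.
\end{proof}

\begin{theorem}[Non-Structural Dichotomy]
Let $\Sigma$ contain a constructor of arity at least two. Non-structural satisfiability over recursive types is in P if $\widehat B$ has a near-unanimity polymorphism, and is EXPTIME-complete otherwise.
\end{theorem}
\begin{proof}
For the upper bounds we reduce to structural satisfiability over $H$. Use a single constructor $g$. It has one argument for each direction $d$ of $\Sigma$, with variance $\pol(d)$, and a last covariant argument. A function from all positions to $H$, called a \emph{full tree}, is written as $g$ applied to its subtrees and its root label. Two guarded equations define the least and greatest full trees $\mathsf{Bot}$ and $\mathsf{Top}$. The atom $\mathsf{Bot}\leq x$ says that $x$ is a full tree.

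Given a constraint with atoms $x\leq y$, $x=c$ and $x=f(\bar y)$, keep the inequalities and require all variables to be full trees. Replace $x=c$ by $x=g(\bar z,c)$ with $\bar z$ fresh. Replace $x=f(\bar y)$ by $x=g(\bar z,f)$, where $z_{(f,i)}$ is $y_i$ and the other $z_d$ are fresh.

A solution of the new constraint gives one of the old by pruning. We keep a position when each of its letters $(f,i)$ leaves a node labelled $f$. Pruning is monotone and preserves regularity.

Conversely, extend types to full trees corecursively. Send $\bot$ to $\mathsf{Bot}$ and $\top$ to $\mathsf{Top}$. For any other type keep the root label, extend the existing arguments, and put $\mathsf{Bot}$ in the remaining directions. This map is monotone. Indeed, if $t\leq t'$, then $t=\bot$, or $t'=\top$, or both lie in $B$, or both have the same constructor with related arguments. So the map carries solutions to solutions. The upper bounds follow from Proposition~\ref{prop:upper} and Lemma~\ref{lem:H}.

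Now suppose that $\widehat B$ has no near-unanimity polymorphism, so it has a switch. Take the tree system $\Theta$ of Proposition~\ref{prop:hard} over $\widehat B$, and add $K_\bot\leq x\leq K_\top$ to $\Phi_\infty(\Theta)$ for every variable $x$. If $U_\infty(\Theta)$ is satisfiable, the types built in Lemma~\ref{lem:encode} satisfy the enlarged constraint structurally, and hence non-structurally.

Conversely, take a non-structural solution. The types $K_\bot$ and $K_\top$ have the same shape. By induction on depth, every $x$ carries their constructor at each of their inner nodes. So every $\widehat w$ is a position of $x$. Assign to $(x,w)$ the label at this position, replacing a constructor by $\top$. This replacement is a monotone retraction of $H$ onto $\widehat B$, so we obtain a solution of $U_\infty(\Theta)$.
\end{proof}

\section{Conclusion}

We have classified satisfiability and entailment of structural subtyping constraints for all finite posets, over both finite and recursive types. For satisfiability there is one boundary. On one side, the relations passed between the levels of a type have short descriptions, and a fixed point of them can be computed in polynomial time. On the other side the base structure defines a switch, and the problem is as hard as the general upper bounds allow.

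The boundary differs from that of the flat problem. Near-unanimity is exactly the condition that a hierarchy of primitive types must meet for recursive subtyping constraints to be solvable in polynomial time. The same holds for finite types unless $\mathrm{P}=\mathrm{PSPACE}$. The degree of our polynomial grows with the arity of the operation, and we have not tried to optimize it.

We have not classified non-structural satisfiability over finite types, or the fragments of the theory of \cite{KR} with quantifier alternation. The latter include subsumption between polymorphic constrained types, which is a natural next case for the same method.

\end{document}
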